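\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rmax}{\operatorname{rmax}}
\newcommand{\db}{\bar\partial_b}

\begin{document}
\title[Uniform limits of CR manifolds]{Uniform limits of CR manifolds with
Tanaka-Webster scalar curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the CR analogue of Gromov's $C^0$ limit theorem. On a closed contact
manifold of dimension at least five, lower bounds on the Tanaka-Webster scalar
curvature pass to uniform limits of pseudohermitian structures, and the CR
Yamabe constant is upper semicontinuous in the $C^0$ topology. For real
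hypersurfaces, including those of dimension three, it is upper semicontinuous
even in the Hausdorff distance. A converse to the connected sum theorem follows.
\end{abstract}

\maketitle

\section{Introduction}

Two basic theorems show how robust lower bounds on the Riemannian scalar
curvature are. By Gromov-Lawson \cite{GL} and Schoen-Yau \cite{SY}, positivity
survives connected sums. By Gromov \cite{Gr} (see also Bamler \cite{Ba}), any
lower bound survives uniform limits of metrics, although the curvature involves
two derivatives. CR versions of the first theorem were obtained by Cheng-Chiu
\cite{CC}, Cheng-Chiu-Ho \cite{CCH} and Dietrich \cite{Di}. In this paper we
prove a CR version of the second.

Let $(M,\xi)$ be a closed, connected, cooriented contact manifold of dimension
$2n+1$. All CR structures $J$ on $\xi$ are smooth, integrable and strictly
pseudoconvex, and all contact forms are positive. Let $R_{J,\theta}$ be the
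Tanaka-Webster scalar curvature, and put
\[
dV_\theta=\theta\wedge(d\theta)^n,\qquad V(\theta)=\int_M dV_\theta,\qquad
E(\theta)=\int_M R_{J,\theta}\,dV_\theta .
\]
The CR Yamabe constant \cite{JL} is
$\lambda(M,J)=\inf_\theta E(\theta)V(\theta)^{-n/(n+1)}$. For smooth $u>0$,
\begin{equation}\label{conf}
E(u^{2/n}\theta)=\int_M\Big(\big(2+\tfrac2n\big)|\nabla_bu|^2
+R_{J,\theta}u^2\Big)dV_\theta .
\end{equation}

The connected sum theorem of \cite{CCH} rests on the following continuity
property. It is proved for a particular sequence in
\cite[Proposition 3.7]{CCH}, and in general in \cite{Di,ST}.

\begin{thm}[\cite{CCH,Di,ST}]\label{old}
If $J_j\to J$, $\theta_j\to\theta$, $d\theta_j\to d\theta$ and
$R_{J_j,\theta_j}\to R_{J,\theta}$ uniformly, then
$\lambda(M,J_j)\to\lambda(M,J)$.
\end{thm}

Here convergence of the curvature is a hypothesis. We determine what remains
true without it.

\medskip\noindent\textbf{Theorem A.} \emph{Let $n\ge2$, and let $J_j$, $J$ be CR
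structures on $(M,\xi)$ with $J_j\to J$ uniformly.
\begin{enumerate}
\item[(a)] $\limsup_j\lambda(M,J_j)\le\lambda(M,J)$.
\item[(b)] If $\theta_j\to\theta$ uniformly and $R_{J_j,\theta_j}\ge\kappa$ for
a continuous function $\kappa$, then $R_{J,\theta}\ge\kappa$.
\end{enumerate}
The same holds for $n=1$ under the following assumption:
\begin{enumerate}
\item[(S)] $J_j$ and $J$ are embeddable, and each smooth CR function of $J$ is a
uniform limit of smooth CR functions of the $J_j$.
\end{enumerate}}
\medskip

Stability conditions like (S) were studied by Lempert \cite{Le}. We have not
determined whether embeddability alone suffices when $n=1$, and we make no claim
about non-embeddable structures.

The curvature of a real hypersurface involves four derivatives of a defining
function. Nevertheless (a) needs no control of any derivative, nor of the
topology.

\medskip\noindent\textbf{Theorem B.} \emph{Let $M$ be a closed, connected,
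strictly pseudoconvex hypersurface in a complex manifold of dimension
$n+1\ge2$, and let $\theta$ be a contact form on $M$. There is a constant $C$
such that, for small $\delta$,
\[
\lambda(M')\le E(\theta)V(\theta)^{-n/(n+1)}+C\delta^{1/3}
\]
for every closed, connected, strictly pseudoconvex hypersurface $M'$ that lies
within distance $\delta$ of $M$ and separates the two ends of a tubular
neighborhood of $M$. In particular $\limsup\lambda(M_j)\le\lambda(M)$ whenever
such hypersurfaces $M_j$ converge to $M$ in the Hausdorff distance.}
\medskip

For example, a strictly pseudoconvex domain in $\C^{n+1}$ whose boundary has
$\lambda<0$ cannot be exhausted by such domains with $\lambda\ge0$. The same
method shows that no choice of thin neck in a connected sum can repair a
negative summand.

\medskip\noindent\textbf{Theorem C.} \emph{Let $\Omega_1,\Omega_2\Subset\C^{n+1}$
be strictly pseudoconvex domains with disjoint closures. Let $\gamma$ be a smooth
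embedded arc joining them, which meets their closures only at its endpoints, and
transversally. If $D_j$ are strictly pseudoconvex domains that contain
$S=\overline\Omega_1\cup\gamma\cup\overline\Omega_2$ and shrink to $S$, then
$\limsup\lambda(\partial D_j)\le\min_i\lambda(\partial\Omega_i)$.}
\medskip

Theorem A does not follow from Gromov's theorem, since the scalar curvature of
the Webster metric contains the squared norm of the torsion with a negative sign.
The difficulty is visible in \cite[Proposition 3.2]{CCH}. There the curvature of
a deformation $\phi$ is a divergence plus the term
$i\bar\phi\phi_0/(1-|\phi|^2)$, which need not be small when $\phi$ is.

We work instead on the complex side of $M$. A Monge-Amp\`ere equation on a thin
shell transplants a contact form from the limit to the approximating manifold.
The logarithm of Fefferman's determinant of the solution satisfies a
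differential inequality, which bounds the total curvature by an entropy. The
entropy can then be estimated from $C^0$ information alone. This idea comes from
the subharmonicity along Monge-Amp\`ere leaves of Bedford-Burns \cite{BB} and
from the convexity of the K-energy, due to Berman-Berndtsson \cite{BeBe} and
Chen-Li-P\u aun \cite{CLP}. For Sasakian manifolds, the CR Yamabe functional was
related to K-stability by Lahdili-Legendre-Scarpa \cite{LLS}. No circle action is
available here.

\section{Basic Material}

We put $N=n+1$ and $d^c=\frac i2(\bar\partial-\partial)$, and we abbreviate
plurisubharmonic to psh. By $\rmax$ we mean a regularized maximum. It is smooth,
preserves (strict) plurisubharmonicity, and equals the larger argument where the
two differ by more than a small prescribed amount.

\subsection{The curvature of a hypersurface}
For a volume form $\nu$ on a complex $N$-manifold, $\Ric(\nu)$ denotes $-dd^c$ of
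the logarithm of its density in holomorphic coordinates. For a real function
$\psi$, let
\[
\nu_\psi=N\,d\psi\wedge d^c\psi\wedge(dd^c\psi)^n-\psi\,(dd^c\psi)^N .
\]
Its density is a constant multiple of Fefferman's determinant. If $\psi$ defines
a strictly pseudoconvex hypersurface and $\theta$ is the restriction of
$d^c\psi$, the formula of Li-Luk \cite[Theorem 1.1]{LL} gives
\begin{equation}\label{liluk}
R_\theta\,dV_\theta=n\,\theta\wedge\Ric(\nu_\psi)\wedge(d\theta)^{n-1}
+nN\frac{(dd^c\psi)^N}{\nu_\psi}\,dV_\theta .
\end{equation}

\begin{lem}\label{bochner}
Suppose that $\psi\le0$, that $\omega=dd^c\psi$ is a K\"ahler form with
nonpositive Ricci curvature, and that $\nu_\psi>0$. Then
$\Ric(\nu_\psi)\wedge\omega^n\le0$.
\end{lem}

\begin{proof}
Let $P=|\partial\psi|_\omega^2$ and $Q=P-\psi\ge P$, so that
$\nu_\psi=Q\omega^N$. Let $\Delta=\operatorname{tr}_\omega dd^c$, and let $S\le0$
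be the trace of the Ricci form of $\omega$. In a unitary frame
$\psi_{j\bar k}=\delta_{jk}$. Hence $Q_k=\psi_{jk}\psi_{\bar j}$, and Bochner's
formula gives
\[
\Delta Q=|\psi_{jk}|^2+R_{j\bar k}\psi_{\bar j}\psi_k\ge|\psi_{jk}|^2+SQ .
\]
Since $|\partial Q|^2\le Q|\psi_{jk}|^2$, we get $\Delta\log Q\ge S$. Finally,
$\operatorname{tr}_\omega\Ric(\nu_\psi)=S-\Delta\log Q$.
\end{proof}

With $\omega=dd^c\psi$, Stokes' theorem on a domain $D$ and on a closed
hypersurface $\Sigma$ gives
\begin{gather}
\int_D(a\,dd^cf-f\,dd^ca)\wedge\omega^n
=\int_{\partial D}(a\,d^cf-f\,d^ca)\wedge\omega^n,\label{green}\\
\int_\Sigma d^cf\wedge\omega^n
=\int_\Sigma d^c\psi\wedge dd^cf\wedge\omega^{n-1}.\label{closed}
\end{gather}

\subsection{The Dirichlet problem and fillings}
We use the following theorem of Guan and Guan-Li.

\begin{thm}[\cite{Gu,GuL}]\label{guan}
Let $W$ be a compact complex manifold with smooth boundary and $\mu$ a smooth
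volume form. If $\underline\psi\in C^\infty(W)$ is strictly psh and
$(dd^c\underline\psi)^N\ge\mu$, then there is a strictly psh
$\psi\in C^\infty(W)$ with $(dd^c\psi)^N=\mu$, $\psi\ge\underline\psi$, and
$\psi=\underline\psi$ on $\partial W$.
\end{thm}

If $n\ge2$, then $(M,J)$ is embeddable \cite{BdM}. An embeddable $(M,J)$ is the
boundary of a strictly pseudoconvex domain $X$ in a normal Stein space with
finitely many singular points, all inside $X$ \cite{HL,Oh}. After shrinking that
space, we embed it in some $\C^k$ so that $\overline X$ is polynomially convex.
Smooth CR functions extend holomorphically to $X$, smoothly up to $M$.

\subsection{The deformation tensor}\label{defo}
A CR structure $J_j$ on $\xi$ has antiholomorphic vectors
$\bar Z+\phi_j\bar Z$, where $\bar Z\in\xi_{0,1}$ and
$\phi_j:\xi_{0,1}\to\xi_{1,0}$ is the deformation tensor relative to $J$. Use
$1+\phi_j$ to transport the tangential Cauchy-Riemann complex of $J_j$ to
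$(0,q)$-forms of $J$. We obtain operators $D_j=\db+B_j$ with $D_j^2=0$ and
\begin{equation}\label{Bj}
|B_j\alpha|\le C\|\phi_j\|_\infty\big(|\nabla_b\alpha|+|\alpha|\big).
\end{equation}
No derivative of $\phi_j$ occurs. Indeed, the inverse of $1+\phi_j$ is the
projection to $\xi_{0,1}$, and the terms of
$[\bar Z+\phi_j\bar Z,\bar W+\phi_j\bar W]$ that differentiate $\phi_j$ lie in
$\xi_{1,0}$.

Let $S^{l,p}$ be the Folland-Stein spaces, $1<p<\infty$. For $n\ge2$, the Kohn
Laplacian on $(0,1)$-forms has a finite-dimensional kernel $\mathcal H$, with
orthogonal projection $H$, and a Green operator $G:S^{l,p}\to S^{l+2,p}$.
Moreover \cite{Ko,FS},
\begin{equation}\label{kohn}
\|\alpha\|_{S^{1,2}}\le
C\big(\|\db\alpha\|_{L^2}+\|\db^*\alpha\|_{L^2}+\|H\alpha\|_{L^2}\big),
\end{equation}
and $S^{1,p}\subset C^0$ for $p>2n+2$.

\section{Proof}

All three theorems come from Proposition \ref{main}, which moves a contact form
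to the outer boundary of a thin shell at a small cost in $E$. For Theorems B and
C the shells are easy to find. For Theorem A they are found inside the fillings
of the $J_j$.

\subsection{Shells}
Let $M$ be a closed, connected, strictly pseudoconvex hypersurface with contact
form $\theta$, and write $E=E(\theta)$, $V=V(\theta)$. Choose a defining function
$\rho$ with $d^c\rho|_M=\theta$. After adding a suitable function times $\rho^2$,
we have $(dd^c\rho)^N=0$ along $M$. Put
\[
\Pi=d\rho\wedge d^c\rho\wedge(dd^c\rho)^n,\qquad \beta=\Ric(\nu_\rho),\qquad
\sigma=\rho+\rho^2 .
\]
Then $\sigma$ is strictly psh near $M$. By \eqref{liluk} and Stokes' theorem,
there is $K$ such that for all small $\e$ the level sets in $\{|\rho|\le\e\}$ are
strictly pseudoconvex and satisfy
\begin{equation}\label{model}
\begin{gathered}
|(dd^c\rho)^N|<K\e\,\Pi,\qquad \beta<K\,dd^c\sigma,\\
\Big|\int_{\rho=t}d^c\rho\wedge(dd^c\rho)^n-V\Big|<K\e^2,\\
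\Big|n\int_{\rho=t}d^c\rho\wedge\beta\wedge(dd^c\rho)^{n-1}-E\Big|<K\e .
\end{gathered}
\end{equation}
In particular $\nu_\rho=N(1+O(\e^2))\Pi$. Define
\[
p_\pm(t)=t\pm(t+\e)(2\e^2-K\e t).
\]
For $|t|\le\e$ we have $p_\pm=t+O(\e^3)$, $p_\pm'=1+O(\e^2)$ and
$p_\pm''=\mp2K\e$. Also $p_\pm(-\e)=-\e$ and $p_-(\e^3)<0<p_+(-\e^3)$. Since
\[
(dd^cp(\rho))^N=(p')^n\big(p'(dd^c\rho)^N+Np''\,\Pi\big),
\]
the function $p_-(\rho)$ is strictly psh, while $dd^cp_+(\rho)$ has a negative
eigenvalue. Let
\[
M^-=\{\rho=-\e\},\quad \mathcal C=\{-\e\le\rho\le-\e^3\},\quad
\mathcal C'=\{-\e\le\rho\le-\e/3\}.
\]

\begin{defn}
An \emph{$\e$-shell} is a compact connected reduced complex space $W$ of
dimension $N$ with smooth boundary $M^-\sqcup M'$, smooth except at finitely many
interior points, with the following properties.
\begin{enumerate}
\item[(i)] $W$ is strictly pseudoconvex along $M'$.
\item[(ii)] A neighborhood of $M^-$ in $W\setminus M'$ is identified, as a smooth
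manifold, with $\mathcal C$. For the complex structure of $W$, the level sets in
$\mathcal C$ are strictly pseudoconvex and \eqref{model} holds on $\mathcal C$.
\item[(iii)] There is a smooth strictly psh function $\varphi<0$ on $W$ with
$\varphi=p_-(\rho)$ on $\mathcal C'$.
\end{enumerate}
\end{defn}

\begin{rem}\label{patch}
Condition (ii) holds if the complex structure on $\mathcal C$ is close enough to
the original one in $C^\infty$. For (iii), it suffices that $W$ carry some
strictly psh function, and a smooth negative psh function that is close enough to
$p_-(\rho)$ in $C^2$ on $\{-\e\le\rho\le-\e/4\}$. Indeed, add a small multiple of
the first to the second, and interpolate with $p_-(\rho)$ on
$\{-\e/3\le\rho\le-\e/4\}$.
\end{rem}

\begin{prop}\label{main}
There are $\e_0,C>0$, depending only on $(M,\theta,\rho)$, such that the outer
boundary $M'$ of any $\e$-shell $W$ with $\e<\e_0$ has a contact form $\theta'$
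with
\[
E(\theta')\le E+C\e,\qquad |V(\theta')-V|\le C\e .
\]
Moreover, for every smooth psh function $h$ on $W$,
\begin{equation}\label{jensen}
\int_{M'}h\,dV_{\theta'}\ge\int_{M^-}h\,d^c\rho\wedge(dd^c\rho)^n-C\e\sup_W|h| .
\end{equation}
\end{prop}

\subsection{Construction of $\theta'$}
Near each singular point $x$, embed $W$ in a Euclidean space with $x$ at the
origin, and put $q=|z|^2$. Choose balls $B_x=\{q\le q_0\}$, disjoint from each
other and from $\mathcal C\cup M'$. By Whitney's condition (b) \cite{Wh} we may
assume that $q/2\le|\partial q|^2\le q$ on $B_x\setminus\{x\}$, in the metric
$dd^cq$. For small $s>0$, let $\Sigma_x=\{q=s\}$, and let $W_s$ be $W$ with the
sets $\{q<s\}$ removed. Fix $L\ge\max|\varphi|+3$.

We modify $\varphi$ in two places. Near $M'$, replace it by
$\rmax(\varphi,A\rho')$, where $\rho'$ is a strictly psh defining function of
$M'$ and $A$ is large. In $B_x$, replace it by
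\[
\rmax\big(\varphi+\eta\zeta\log(q/q_0),\ -L+(q-s)/q_0\big),
\]
where $\zeta$ is a cut-off function equal to $1$ near $x$ and $\eta>0$ is small
and fixed. For small $s$ the result $\underline\psi$ is strictly psh on $W_s$. It
equals $0$ on $M'$, $-\e$ on $M^-$ and $-L$ on each $\Sigma_x$.

Take a volume form $\mu$ on $W_s$ with $\Ric(\mu)\le0$, for instance any volume
form times $e^{A\varphi}$ with $A$ large. For small $\tau>0$, Theorem \ref{guan}
gives $\psi\ge\underline\psi$ with the same boundary values and
\[
\omega^N=\tau\mu,\qquad\omega=dd^c\psi>0 .
\]
By the maximum principle and Hopf's lemma, $\psi<0$ off $M'$ and $d\psi\neq0$ on
$M'$. Hence $\nu_\psi>0$ and Lemma \ref{bochner} applies. We set
$\theta'=d^c\psi|_{M'}$.

We call $M^-$ and the $\Sigma_x$ the inner boundaries, and orient each by the
positive form $dm=d^c\psi\wedge\omega^n$. We will let $\tau\to0$ first and then
$s\to0$. Constants in $O(\tau)$ may depend on $W$, $\e$ and $s$. Constants
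written $C_W$ are independent of $s$ and $\tau$. All other constants depend only
on $(M,\theta,\rho)$.

\subsection{Some uniform bounds}

\begin{lem}\label{bounds}
\begin{enumerate}
\item[(a)] On $\mathcal C'$ we have $\psi\ge-\e$ and $\psi=\rho+O(\e^3)$. On $M^-$
we have $d\psi=v\,d\rho$ with $v=1+O(\e^2)$, and
$\log(\nu_\psi/\nu_\rho)=O(\e^2)+O(\tau)$. Also $m(M^-)=V+O(\e^2)$.
\item[(b)] $m(\Sigma_x)\le C_W|\log s|^{-N}$. For small $\tau$, on $\Sigma_x$,
\[
\log\frac{\nu_\psi}{s(dd^cq)^N}\le C_W|\log s| .
\]
\item[(c)] As $\tau\to0$, $\int_{W_s}\nu_\psi$ stays bounded, and $|d\psi|$ stays
bounded away from zero on $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\psi\ge p_-(\rho)$ on $\mathcal C'$. Also $\psi\le p_+(\rho)$ on
$\partial\mathcal C$. At an interior maximum of $\psi-p_+(\rho)$ we would have
$dd^cp_+(\rho)\ge\omega>0$, which is false. So $\psi\le p_+(\rho)$ on
$\mathcal C$. This gives the bounds on $\psi$ and $v$. The rest follows from
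\eqref{model}, since on $M^-$
\[
dm=v^Nd^c\rho\wedge(dd^c\rho)^n,\qquad \nu_\psi=Nv^{n+2}\Pi+\e\tau\mu .
\]

(b) Let $w=2L\log(q/q_0)/\log(q_0/s)$. The psh function $\rmax(\psi,w)$ equals
$\psi$ near $\Sigma_x$ and $w$ near $\partial B_x$. By Stokes' theorem,
\[
m(\Sigma_x)\le\int_{\partial B_x}d^cw\wedge(dd^cw)^n\le C_W|\log s|^{-N}.
\]
Since $|\partial q|^2\ge q/2$, the function $\Theta=1-(s/q)^{2N}$ is superharmonic
for the metric $dd^cq$. It is at least $1/2$ on $\partial B_x$, so
$\psi\le-L+2L\Theta$ in $B_x\cap W_s$. Thus $d\psi=v\,dq$ on $\Sigma_x$ with
$0<v\le4NL/s$. It remains to note that
$\nu_\psi=v^{n+2}|\partial q|^2(dd^cq)^N+L\tau\mu$ there.

(c) By Stokes' theorem,
\[
\int_{W_s}\nu_\psi=N\e\,m(M^-)+NL\sum_xm(\Sigma_x)+O(\tau).
\]
For a fixed Hermitian metric, $\psi$ lies below the solution $\psi_0$ of
$\operatorname{tr}dd^c\psi_0=0$ with the same boundary values. Apply Hopf's lemma
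to $\psi_0$, which does not depend on $\tau$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Let $\Sigma$ be an inner boundary, with $\psi=-c$ on $\Sigma$. For $\Sigma=M^-$
put $\ell=\e/2$ and $\mathcal N=\mathcal C'$. For $\Sigma=\Sigma_x$ put $\ell=1$
and $\mathcal N=B_x\cap W_s$. In both cases $\psi\ge-c$ on $\mathcal N$, and
$\psi>-c+\ell$ on $\partial\mathcal N\setminus\Sigma$. Let
\[
\chi(t)=\max\Big(1-\frac{t+c}{\ell},0\Big)^3,\qquad a=\chi(\psi).
\]
Then $a$ is $C^2$ on $\mathcal N$, satisfies $0\le a\le1$, equals $1$ on $\Sigma$,
and vanishes near the rest of $\partial\mathcal N$. For a $(1,1)$-form $\alpha$
define
\[
T_\Sigma(\alpha)=\int_\Sigma d^c\psi\wedge\alpha\wedge\omega^{n-1}
+\int_{\mathcal N}a\,\alpha\wedge\omega^n .
\]
By Lemma \ref{bounds}(c), the last term of \eqref{liluk} contributes $O(\tau)$ to
$E(\theta')$. Stokes' theorem and Lemma \ref{bochner} therefore give
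\begin{equation}\label{split}
\frac1nE(\theta')\le\sum_\Sigma T_\Sigma(\Ric(\nu_\psi))+O(\tau).
\end{equation}

\emph{Step 1: the entropy estimate.} By \eqref{green} and \eqref{closed}, every
smooth $f$ satisfies
\begin{equation}\label{T}
T_\Sigma(dd^cf)=\int_{\mathcal N}f\,dd^ca\wedge\omega^n-\frac3\ell\int_\Sigma f\,dm .
\end{equation}
Here
\[
dd^ca\wedge\omega^n=\frac1N\chi''(\psi)\nu_\psi-\tau b\mu,\qquad
b=-\chi'(\psi)-\frac1N\psi\chi''(\psi)\ge0 .
\]
Taking $f=1$ gives
\begin{equation}\label{mass}
\frac1N\int_{\mathcal N}\chi''(\psi)\nu_\psi=\frac3\ell\,m(\Sigma)+O(\tau).
\end{equation}
Now let $\nu_0$ be a volume form on $\mathcal N$ independent of $\tau$, and let
$f=\log(\nu_\psi/\nu_0)$. Then $\Ric(\nu_\psi)=\Ric(\nu_0)-dd^cf$. The inequality
$fe^f\ge e^f-1$ says that $f\nu_\psi\ge\nu_\psi-\nu_0$. Also
$\tau\int fb\mu\le\tau\int e^fb\mu=O(\tau)$ by Lemma \ref{bounds}(c). So
\eqref{T} and \eqref{mass} yield
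\begin{equation}\label{entropy}
T_\Sigma(\Ric(\nu_\psi))\le T_\Sigma(\Ric(\nu_0))+\frac3\ell\int_\Sigma(f-1)\,dm
+\frac1N\int_{\mathcal N}\chi''(\psi)\nu_0+O(\tau).
\end{equation}

\emph{Step 2: the singular points.} For $\Sigma=\Sigma_x$ take
$\nu_0=s(dd^cq)^N$. A complex submanifold of Euclidean space has nonpositive
Ricci curvature, so $T_\Sigma(\Ric(\nu_0))\le0$. The ball $B_x$ has finite
volume. Hence \eqref{entropy} and Lemma \ref{bounds}(b) give
\begin{equation}\label{sing}
T_{\Sigma_x}(\Ric(\nu_\psi))\le C_W\big(|\log s|^{1-N}+s\big)+O(\tau).
\end{equation}

\emph{Step 3: the boundary $M^-$.} Take $\nu_0=\nu_\rho$. By Lemma
\ref{bounds}(a),
\[
\frac3\ell\int_{M^-}(f-1)\,dm=-\frac{6V}\e+O(\e)+O(\tau).
\]
The Lipschitz constant of $\chi''$ is $48\e^{-3}$, so
$\chi''(\psi)-\chi''(\rho)=O(1)$. Also $\int_{\mathcal C'}\nu_\rho=O(\e)$. Thus, by
\eqref{model},
\[
\frac1N\int_{\mathcal C'}\chi''(\psi)\nu_\rho
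=\big(V+O(\e^2)\big)\int_{-\e}^0\chi''(t)\,dt+O(\e)=\frac{6V}\e+O(\e).
\]
The two large terms cancel, and it remains to bound $T_{M^-}(\beta)$. Its
boundary part is
\[
\int_{M^-}v^n\,d^c\rho\wedge\beta\wedge(dd^c\rho)^{n-1}=\frac En+O(\e).
\]
Its interior part is at most $K\int a\,dd^c\sigma\wedge\omega^n$. To estimate
this, apply \eqref{T} to $\sigma-\psi$, which is $O(\e^2)$ on $\mathcal C'$. By
\eqref{mass}, the right side of \eqref{T} is $O(\e)+O(\tau)$. The boundary part
of the left side is
\[
\int_{M^-}v^n(1-2\e-v)\,d^c\rho\wedge(dd^c\rho)^n=O(\e),
\]
and $\int a\,\omega^N=O(\tau)$. Therefore
$\int a\,dd^c\sigma\wedge\omega^n=O(\e)+O(\tau)$, and
\begin{equation}\label{inner}
T_{M^-}(\Ric(\nu_\psi))\le\frac En+C\e+O(\tau).
\end{equation}

\emph{Step 4: conclusion.} Choose $s$ and then $\tau$ small. Since $N\ge2$,
\eqref{split}, \eqref{sing} and \eqref{inner} give the bound on $E(\theta')$.
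The bound on $V(\theta')$ follows from Lemma \ref{bounds} and
$V(\theta')=\sum_\Sigma m(\Sigma)+\tau\int\mu$. Finally, \eqref{green} applied to
$-\psi$ and $h$ gives
\[
\int_{M'}h\,dV_{\theta'}=\sum_\Sigma\int_\Sigma\big(h\,dm+c\,d^ch\wedge\omega^n\big)
+\int_{W_s}\big(-\psi\,dd^ch\wedge\omega^n+\tau h\mu\big).
\]
If $h$ is psh, the terms containing $d^ch$ and $dd^ch$ are nonnegative, the
former by \eqref{closed}. Now \eqref{jensen} follows from Lemma \ref{bounds}.
\qed

\subsection{Proof of Theorems B and C}
For Theorem B, take $\e=C_1\delta^{1/3}$ with $C_1$ so large that
$M'\subset\{|\rho|<\e^3\}$. Let $W$ be the region between $M^-$ and $M'$. At a
maximum point of $\rho$ on $M'$, the region $W$ is touched from outside by a
strictly pseudoconvex level set. Since $M'$ is connected, $W$ is strictly
pseudoconvex along all of $M'$. So $W$ is an $\e$-shell with $\varphi=p_-(\rho)$,
and Proposition \ref{main} gives the inequality. For the last assertion, take the
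infimum over $\theta$.

For Theorem C, let $M=\partial\Omega_1$ and fix $\theta$ and $\e$. Choose a smooth
map $g:S\to\C^N$ which is the identity near $\overline\Omega_1$, is constant near
$\overline\Omega_2$, and sends $S\setminus\Omega_1$ into $\{0\le\rho<\e^3/2\}$.
The set $S$ is a Stein compact, since the $D_j$ shrink to it. It is the union of
the Stein compact $\overline\Omega_1\cup\overline\Omega_2$ and a totally real arc.
By Mergelyan's theorem for such sets \cite{FFW}, $g$ is a uniform limit on $S$ of
maps $\Phi$ holomorphic near $S$. Fix a close approximation $\Phi$, and let $W_j$
be the part of $\overline D_j$ outside $M^-$. For large $j$, the function
$p_-(\rho\circ\Phi)$ is psh and negative on $W_j$. By Cauchy's estimates it is
$C^2$-close to $p_-(\rho)$ on $\mathcal C$. By Remark \ref{patch}, $W_j$ is an
$\e$-shell. Apply Proposition \ref{main}, let $\e\to0$, and take the infimum over
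$\theta$. The same argument applies to $\Omega_2$. \qed

\subsection{CR functions of a uniformly convergent sequence}
From now on $J_j\to J$ as in Theorem A. Let $X\subset\C^k$ and $X_j$ be the
fillings of $J$ and $J_j$, and let $\mathcal P=\C[z_1,\dots,z_k]$. Call
$f\in\mathcal P$ \emph{stable} if $f|_M$ is a uniform limit of smooth CR functions
of the $J_j$. The stable polynomials form a subalgebra $\mathcal B$.

\begin{lem}\label{stable}
After passing to a subsequence, $\mathcal B$ has finite codimension in
$\mathcal P$.
\end{lem}

\begin{proof}
Under (S) we have $\mathcal B=\mathcal P$. Let $n\ge2$ and $p>2n+2$. We use
Kuranishi's iteration. As in the K\"ahler case \cite{LZ}, only
$\|\phi_j\|_\infty$ needs to be small.

By \eqref{Bj}, the operator $K_j=\db^*GB_j$ has norm $O(\|\phi_j\|_\infty)$ on
$S^{1,p}$ and on $S^{1,2}$. Moreover
\[
\|K_jw\|_{S^{2,2}}\le C\|\phi_j\|_\infty\|w\|_{S^{2,2}}+C_j\|w\|_{S^{1,2}} .
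\]
So for large $j$ it is also a contraction of $S^{2,2}$, in the norm
$\|w\|_{S^{2,2}}+4C_j\|w\|_{S^{1,2}}$. For $f\in\mathcal P$, let
$u=(1+K_j)^{-1}f\in S^{1,p}\cap S^{2,2}$. Then
\begin{equation}\label{near}
\|u-f\|_{C^0}\le C\|\phi_j\|_\infty\|f\|_{S^{1,p}} .
\end{equation}
The form $\alpha=D_ju$ lies in $S^{1,2}$, and
\[
\alpha=(1-\db\db^*G)B_ju=(\db^*\db G+H)B_ju .
\]
Thus $\db^*\alpha=0$. Also $\db\alpha=-B_j\alpha$, because $D_j^2=0$. For large
$j$, \eqref{Bj} and \eqref{kohn} now give
$\|\alpha\|_{S^{1,2}}\le C\|H\alpha\|_{L^2}$.

So $u$ is a CR function of $J_j$ whenever $f$ lies in the kernel of the linear
map $\Lambda_j:\mathcal P\to\mathcal H$, $f\mapsto H\alpha$. Such a $u$ is a
uniform limit of smooth CR functions of $J_j$. To see this, approximate it in
$S^{1,p}$ by smooth functions and apply the Szeg\H o projection
$1-\db^*G\db$ of $J_j$, which is bounded on $S^{1,p}$.

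Let $\mathcal P_d$ be the polynomials of degree at most $d$. Along a diagonal
subsequence, $\ker\Lambda_j\cap\mathcal P_d$ converges for every $d$ to a subspace
of $\mathcal P_d$ of codimension at most $\dim\mathcal H$. By \eqref{near} this
subspace lies in $\mathcal B$. Hence $\mathcal B$ has codimension at most
$\dim\mathcal H$.
\end{proof}

\begin{lem}\label{map}
There are a finite set $Z\subset\C^k$, containing the singular points of $X$, and
a proper polynomial map $F:\C^k\to\C^l$ with stable components, such that
$F^{-1}(0)=Z$, $F$ is an injective immersion off $Z$, $|F|<1$ on $\overline X$,
and $\Gamma=F(\overline X)\cup\{0\}$ is polynomially convex.
\end{lem}

\begin{proof}
The annihilator of the finite-dimensional $\mathcal B$-module
$\mathcal P/\mathcal B$ is an ideal of $\mathcal P$ of finite codimension,
contained in $\mathcal B$. Intersect it with the ideal of a nonempty finite set
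containing the singular points of $X$. Call the result $\mathfrak a$, and let $Z$
be its zero set. The algebra $\C+\mathfrak a$ has finite codimension in
$\mathcal P$, so it is finitely generated by the Artin-Tate lemma. Let the
components of $F$ be small multiples of generators lying in $\mathfrak a$. Then
$F$ is a finite map and $F^{-1}(0)=Z$.

If $z\notin Z$, pick $g\in\mathfrak a$ with $g(z)\ne0$. The formula
$z_i=(gz_i)/g$ shows that $F$ is an injective immersion off $Z$. If also
$z\notin\overline X$, pick $P\in\mathcal P$ with $|P(z)|>\max_{\overline X}|P|$.
For large $r$, $gP^r$ is a polynomial in $F$ that separates $F(z)$ from $\Gamma$.
Since $F(\C^k)$ is an algebraic set, $\Gamma$ is polynomially convex.
\end{proof}

\subsection{Construction of shells in $X_j$}
Let $F_j:\overline X_j\to\C^l$ be holomorphic, smooth up to $M$, with $F_j\to F$
uniformly on $M$. Fix a contact form on $(M,J)$ and a corresponding $\rho$. Take
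$\e$ so small that $Z$ meets $U_\e=\{-\e\le\rho\le0\}$ only in $M$, and put
$\Gamma_\e=F(U_\e)\cup\{0\}$.

We will use the following extension. Let $u$ be smooth and strictly psh near
$U_\e\setminus Z$, tending to $-\infty$ at $U_\e\cap Z$, and let $\Lambda>0$.
Then there is a smooth psh function $\tilde u$ near $\Gamma_\e$ with
\begin{equation}\label{ext}
\tilde u\circ F=\rmax(u,-\Lambda)\quad\text{on }U_\e .
\end{equation}
Indeed, near the compact set $F(\{u\ge-\Lambda-2\})$, extend $u\circ F^{-1}$
smoothly and add a large multiple of the squared distance to the image of $F$.
This is psh. Take its regularized maximum with $-\Lambda$, and extend by the
constant $-\Lambda$.

\begin{lem}\label{shell}
For large $j$ there is an $\e$-shell $W_j\subset\overline X_j$ with outer boundary
$(M,J_j)$. As $j\to\infty$, its complex structure on $\mathcal C$ converges to that
of $X$, $F_j\to F$ on $\mathcal C$ in $C^\infty$, and $F_j(W_j)$ eventually lies
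in any given neighborhood of $\Gamma_\e$.
\end{lem}

\begin{proof}
The set $F_j(\overline X_j)$ lies in the polynomial hull of $F_j(M)$. Hence it
eventually lies in any given neighborhood of $\Gamma$. Each point of the
connected manifold $F(X\setminus Z)$ has a coordinate neighborhood
$\Delta\times\Delta'$, with closure disjoint from $F(M)\cup\{0\}$, in which
$\Gamma$ is $\Delta\times\{0\}$. For large $j$ the map
$F_j^{-1}(\Delta\times\Delta')\to\Delta$ is proper. As $X_j$ is Stein, it is a
branched covering of some degree $d_j\ge0$. On a compact connected subset of
$F(X\setminus Z)$, this degree is constant for large $j$.

We claim that $d_j=1$. Choose a linear map $\pi:\C^l\to\C^N$ and a regular value
$w\notin\pi(F(M)\cup\{0\})$ of $\pi F|_{X\setminus Z}$ that has $r\ge1$ preimages.
This is possible because $\pi F(M)$ has measure zero. The number of preimages of
$w$ under $\pi F_j$, with multiplicity, is $rd_j$. It is also the winding number
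of $\pi F_j|_M$ around $w$, which equals $r$ for large $j$. This proves the claim.

So $F_j$ maps $F_j^{-1}(\Delta\times\Delta')$ biholomorphically onto the graph of a
holomorphic map, and these maps tend to zero. Thus, over any compact subset of
$X\setminus Z$, normal projection identifies the corresponding part of $X_j$ with
that of $X$. Under this identification the complex structures and the maps $F_j$
converge in $C^\infty$. In particular $\mathcal C$ embeds in $X_j$.

Since $X_j$ is Stein, $H_{2N-1}(X_j)=0$ by \cite{Na}. Therefore $M^-$ separates
$X_j$. The side not containing $M$ is relatively compact. By the maximum
principle it is the pseudoconvex side, where $\rho<-\e$. Let $W_j$ be the closure
of the other side. The part of $X\setminus Z$ inside $M^-$ is connected, so the
points of $X_j$ over any compact subset of it eventually lie outside $W_j$. This
gives the assertion about $F_j(W_j)$.

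It remains to check (iii). Let $\zeta(\rho)$ be a cut-off function equal to $0$
for $\rho\le-\e/4$ and to $1$ for $\rho\ge-\e/8$. For small $\eta>0$, apply
\eqref{ext} to $u=p_-(\rho)+\eta\zeta(\rho)\log|F|$ with $\Lambda=2$. For large
$j$ the function $\tilde u\circ F_j$ is psh and negative on $W_j$. It converges to
$p_-(\rho)$ in $C^2$ on $\{-\e\le\rho\le-\e/4\}$. Now use Remark \ref{patch}.
\end{proof}

\subsection{Proof of Theorem A}
The main step is the following.

\begin{prop}\label{recover}
For every contact form $\hat\theta$, there are contact forms $\hat\theta_j$ such
that, along a subsequence,
\[
\limsup_jE_{J_j}(\hat\theta_j)\le E_J(\hat\theta),\qquad
dV_{\hat\theta_j}\to dV_{\hat\theta}\ \text{ weakly}.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{main}, for the form $\hat\theta$, to the shells of Lemma
\ref{shell}, with $\e=\e_j\to0$ slowly enough. This gives forms $\hat\theta_j$ with
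the required bound on $E$ and with bounded volumes. Let $\nu$ be a weak limit of
$dV_{\hat\theta_j}$. If $\tilde u$ is smooth and psh near some $\Gamma_\e$, then
\eqref{jensen} applied to $\tilde u\circ F_j$ gives
\[
\int_M\tilde u\circ F\,d\nu\ge\int_M\tilde u\circ F\,dV_{\hat\theta}.
\]
Let $h$ be a smooth function near $M$, and choose $A$ so that $h+A\sigma$ is
strictly psh near $M$. Apply \eqref{ext} to $u=h+A\sigma+\eta\log|F|$ with
$\Lambda$ large. On $M$ we have $h+\eta\log|F|\le\tilde u\circ F\le h$, so
\[
\int_Mh\,d\nu\ge\int_Mh\,dV_{\hat\theta}+\eta\int_M\log|F|\,dV_{\hat\theta}.
\]
The last integral is finite, since $|F|$ is bounded below by a power of the
distance to $Z$. Letting $\eta\to0$, and then replacing $h$ by $-h$, we obtain
$\nu=dV_{\hat\theta}$.
\end{proof}

To prove (a), first pass to a subsequence along which $\lambda(M,J_j)$ tends to
its upper limit. By Proposition \ref{recover}, that limit is at most
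$E_J(\hat\theta)V(\hat\theta)^{-n/(n+1)}$ for every $\hat\theta$.

To prove (b), let $u>0$ be smooth and $\hat\theta=u^{2/n}\theta$. Write the forms
of Proposition \ref{recover} as $\hat\theta_j=u_j^{2/n}\theta_j$. The Levi metrics
and volume forms of $(J_j,\theta_j)$ converge uniformly to those of $(J,\theta)$.
Hence $u_j^{2+2/n}dV_\theta\to u^{2+2/n}dV_\theta$ weakly. Since
$R_{J_j,\theta_j}\ge\kappa$, formula \eqref{conf} shows that $u_j$ is bounded in
$S^{1,2}$. A subsequence converges to some $u_\infty$, weakly in $S^{1,2}$ and
strongly in $L^2$.

By Lions' concentration-compactness lemma \cite[Lemma I.1]{Li}, the weak limit of
$u_j^{2+2/n}dV_\theta$ is $u_\infty^{2+2/n}dV_\theta$ plus an atomic measure. (Its
proof uses only the Sobolev inequality and the compactness of the subcritical
embeddings, which hold for $S^{1,2}$ by \cite{JL}.) Our limit has no atoms, so
$u_\infty=u$. By weak lower semicontinuity and \eqref{conf},
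\begin{align*}
\int_M\Big(\big(2+\tfrac2n\big)|\nabla_bu|^2+\kappa u^2\Big)dV_\theta
&\le\liminf_jE_{J_j}(\hat\theta_j)\\
&\le\int_M\Big(\big(2+\tfrac2n\big)|\nabla_bu|^2+R_{J,\theta}u^2\Big)dV_\theta .
\end{align*}
Thus $\int_M(R_{J,\theta}-\kappa)u^2dV_\theta\ge0$ for every smooth $u>0$, and so
$R_{J,\theta}\ge\kappa$. \qed

\end{document}
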